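# A sharp bandwidth limit for resonant tunneling of electromagnetic waves through polariton gaps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask over how wide a frequency range a polar slab can be made transparent inside its stop band by resonant structures placed on both sides of it. We derive an exact upper bound on the frequency integral of $\arcsin\sqrt T$, where $T$ is the transmittance. The bound depends only on the slab and holds for all passive coatings, including three-dimensional, absorbing and nonreciprocal ones. For stratified coatings, and frequencies within a small distance $\delta$ of the lower boundary of the stop band, it equals $8\pi\delta e^{-\kappa a}$ to leading order. Here $a$ is the thickness of the slab and $1/\kappa$ is the penetration length. We construct systems that attain this constant and its three-dimensional counterpart. The bound also limits the total width of the tunneling bands in any periodic stack containing the slab.

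## I. Introduction

An opaque barrier can become transparent when resonators are attached to it, but only in a narrow range of frequencies. Deych, Livdan and Lisyansky [1] studied this effect for the barrier formed by the polariton stop band, $\omega_T<\omega<\omega_L$. For two identical slabs separated by vacuum, they found that the transmission peaks narrow sharply on approaching $\omega_T$, and that each peak spreads into a band in a periodic array. Later work described the band structure of particular polariton crystals in more detail [2,3]. Layers of negative permittivity have also been made transparent by dielectric multilayers [4], surface waves [5], layers of negative permeability [6] and other matching media [7]. These calculations leave open whether the narrowing belongs to the design or to the barrier, and how well the best design can do.

Limits independent of the design are known for related problems. The Bode–Fano theory restricts the bandwidth over which reflection from a given load can be suppressed [8]. Sum rules restrict transmission through perforated screens [9] and the near-field response of a given material [10]; see Ref. [11] for a review. The potential transmittance of Ref. [4] limits the transmission of an absorbing film at one frequency, but equals unity for a lossless film. We know of no earlier sharp bandwidth limit for a dispersive tunnel barrier with arbitrary structures on both sides.

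In this paper we obtain such a limit. The main result is inequality (6), which holds for every thickness and throughout the stop band. Near $\omega_T$ it gives, for any stratified coatings,

$$
\int_{\omega_T}^{\omega_T+\delta}\arcsin\sqrt{T(\omega)}\,d\omega\le[1+o(1)]\,8\pi\delta\,e^{-\kappa a},\qquad\delta\to0, \tag{1}
$$

with $\kappa$ taken at $\omega_T+\delta$. Thus the narrowing found in Ref. [1] cannot be removed by adding any number of resonators. We show that the constant $8\pi$ is optimal, and we find the optimal constant for three-dimensional coatings as well.

Two ideas come from spectral theory. Integration over a coupling constant, with scattering phases controlled by a trace norm, is taken from the theory of the spectral shift [12]. That weak links restrict the continuous spectrum is known for one-dimensional Schrödinger and Jacobi operators [13]. Our problem differs in having a frequency-dependent coupling and infinitely many channels, which the coatings may mix.

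## II. Resonant tunneling through a slab with arbitrary coatings

We set $c=1$. A nonmagnetic slab occupies $|x|<a/2$ and has

$$
\varepsilon(\omega)=\varepsilon_\infty\frac{\omega^2-\omega_L^2}{\omega^2-\omega_T^2},\qquad \kappa=\omega\sqrt{-\varepsilon}. \tag{2}
$$

In the stop band $\kappa$ is positive and decreases with $\omega$. Absorption in the slab is considered in Sec. VI.

A Herglotz function is analytic for $\operatorname{Im}\omega>0$ and has a nonnegative imaginary part there; for matrices, $\operatorname{Im}F=(F-F^\dagger)/2i$. Sums, compositions and the operation $F\to-F^{-1}$ preserve this class. A scalar Herglotz function satisfies

$$
\operatorname{Im}F(\omega_0+i\eta)\ge\frac{\eta}{\pi}\int\frac{\operatorname{Im}F(\omega)\,d\omega}{(\omega-\omega_0)^2+\eta^2}. \tag{3}
$$

Each face of the slab carries a coating of any finite thickness, followed by a homogeneous transparent medium. The coatings are periodic along the slab, with a common cell of area $A$. Their tensors $\varepsilon(\mathbf r,\omega)$ and $\mu(\mathbf r,\omega)$ are bounded in $\mathbf r$, continuous in $\omega$ up to the stop band, and passive: $\omega\varepsilon$ and $\omega\mu$ are Herglotz functions. They are otherwise arbitrary and may contain further polar layers. Lossless coatings are understood as the limit of vanishing absorption.

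At a fixed lateral Bloch vector, let $t$ be the flux-normalized transmission matrix between propagating orders, and let $T_j$ be the eigenvalues of $t^\dagger t$. We shall bound

$$
\Theta(\omega)=\sum_j\arcsin\sqrt{T_j(\omega)}.
$$

Inside the slab the field separates into channels $n$, labeled by a lateral wave vector $\mathbf q$ and a polarization. Put $\kappa_q=(\kappa^2+q^2)^{1/2}$ and

$$
y_n=\kappa_qa,\qquad Y_n=\kappa_q/\omega\ \ (\text{TE}),\qquad Y_n=\kappa^2/(\omega\kappa_q)\ \ (\text{TM}). \tag{4}
$$

For $-1\le s\le1$ define

$$
h_n=-Y_n\coth y_n,\qquad g_n=\frac{Y_n}{\sinh y_n},\qquad N_{n,s}=h_n+sg_n. \tag{5}
$$

**Main result.** *For every $\omega_0$ in the stop band and all coatings,*

$$
\int_{\omega_T}^{\omega_0}\beta^2(\omega)\,\Theta(\omega)\,d\omega\le\pi\sum_n\Delta_n(\omega_0), \tag{6}
$$

*where, with a prime denoting $d/d\omega$,*

$$
\beta(\omega)=\frac{\omega_L-\omega_0}{\omega_L-\omega},\qquad \Delta_n=g_n\int_{-1}^{1}\frac{ds}{N'_{n,s}}.
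$$

*If the coatings do not mix the channels, the inequality holds for each channel separately.*

For a thick slab, $\Delta_n\simeq2g_n/h_n'$. This is the splitting of the even and odd modes when both faces are closed by the same frequency-independent reactance. The proof has three steps.

### Reduction to a finite network

Maxwell's equations in one cell follow from the form

$$
B=\int\left[\mathbf E^\dagger\omega\varepsilon\mathbf E-(\nabla\times\mathbf E)^\dagger(\omega\mu)^{-1}\nabla\times\mathbf E\right]dV,
$$

supplemented by radiation terms on the outer boundaries. At real frequency, $\operatorname{Im}B$ measures the absorbed and radiated power. For a solution in a given region, $B$ is a quadratic form in the tangential electric field on the boundary. We call its matrix the response of the region; it is $i$ times the admittance. Responses are Herglotz functions, because $\omega\varepsilon$ and $-(\omega\mu)^{-1}$ are.

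The slab has the responses $N_{n,1}=-Y_n\tanh(y_n/2)$ for even fields and $N_{n,-1}=-Y_n\coth(y_n/2)$ for odd fields. Every $N_{n,s}$ is a convex combination of these. It is therefore a Herglotz function, and it is analytic, negative and increasing in the stop band.

Add a small positive imaginary constant to $\omega\varepsilon$ and $\omega\mu$ in the coatings. Away from the discrete diffraction thresholds, $\operatorname{Im}B$ then controls the $H(\mathrm{curl})$ norm in the coatings, and $-\operatorname{Re}B$ controls it in the slab. Hence $\operatorname{Im}B-\lambda\operatorname{Re}B$ is coercive for small $\lambda>0$. By Céa's lemma, the solution is the limit of Galerkin solutions whose tangential fields on the two faces contain only the first $M$ channels. It suffices to prove (6) for finite $M$. Fatou's lemma then allows us to let $M\to\infty$ and to remove the added absorption.

The left and right surroundings are now described by $M\times M$ Herglotz matrices $\Sigma_L$ and $\Sigma_R$ with positive definite imaginary parts. With $h$ and $g$ the diagonal matrices (5), define

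$$
Q_s=\begin{pmatrix}\Sigma_L+h&sg\\ sg&\Sigma_R+h\end{pmatrix},\qquad
\tau=2(\operatorname{Im}\Sigma_R)^{1/2}(Q_1^{-1})_{RL}(\operatorname{Im}\Sigma_L)^{1/2}. \tag{7}
$$

A wave of amplitude $\alpha$ incident from the left produces a source $j$, linear in $\alpha$. The fields $e=(e_L,e_R)$ on the faces obey $Q_1e=(j,0)$.

Whatever field $e_L$ is imposed, the left side cannot deliver more than the incident power:

$$
\operatorname{Im}(e_L^\dagger j)-e_L^\dagger(\operatorname{Im}\Sigma_L)e_L\le|\alpha|^2 .
$$

Maximizing over $e_L$ gives $j=2(\operatorname{Im}\Sigma_L)^{1/2}C_1\alpha$ with $\|C_1\|\le1$. The power leaving on the right is at most $e_R^\dagger(\operatorname{Im}\Sigma_R)e_R$. Thus $t=C_2\tau C_1$ with $\|C_2\|\le1$, and we may replace $t$ by $\tau$.

From here on we use only the Herglotz property of $\Sigma_{L,R}$. The result therefore holds for any pair of passive loads, with transmission defined by Eq. (7). Loads with a degenerate imaginary part are included by adding $i\eta$ and letting $\eta\to0$.

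### A bound at fixed frequency

We switch on the tunneling by varying $s$ from 0 to 1. Let

$$
G=-Q_s^{-1},\qquad W=\operatorname{diag}(\operatorname{Im}\Sigma_L,\operatorname{Im}\Sigma_R)^{1/2},\qquad S=1+2iWGW .
$$

Since $\operatorname{Im}G=GW^2G^\dagger=G^\dagger W^2G$, the matrix $S$ is unitary and $G^\dagger WS=GW$. Its off-diagonal block $S_{RL}$ vanishes at $s=0$ and equals $-i\tau$ at $s=1$. Differentiation gives

$$
\frac{dS}{ds}=2iWGVGW=iXS,\qquad X=2WGVG^\dagger W=X^\dagger, \tag{8}
$$

where

$$
V=\frac{dQ_s}{ds}=\sum_ng_n\left(p_{n+}p_{n+}^\dagger-p_{n-}p_{n-}^\dagger\right).
$$

Here $p_{n\pm}$ are the even and odd unit vectors of channel $n$. As $\|WGp\|^2=\operatorname{Im}p^\dagger Gp$, the trace norm of $X$ satisfies

$$
\tfrac12\|X\|_1\le\sum_{n,\pm}g_n\operatorname{Im}p_{n\pm}^\dagger Gp_{n\pm}. \tag{9}
$$

Let $P_L$ and $P_R$ project onto the two sides. The projection $\Pi=SP_LS^\dagger$ obeys $d\Pi/ds=i[X,\Pi]$, and $T_j(s)$ are the eigenvalues of its $RR$ block. By Rellich's theorem [14], these eigenvalues and the orthonormal eigenvectors $f_j$ can be chosen analytic in $s$.

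From $\Pi^2=\Pi$ it follows that

$$
\Pi f_j=T_jf_j+\sqrt{T_j(1-T_j)}\,w_j .
$$

The vectors $w_j$ belonging to eigenvalues $0<T_j<1$ are orthonormal and lie in the left subspace. Therefore

$$
\frac{dT_j}{ds}=-2\sqrt{T_j(1-T_j)}\operatorname{Im}f_j^\dagger Xw_j,
\qquad
\left|\frac{d}{ds}\arcsin\sqrt{T_j}\right|\le|f_j^\dagger Xw_j| .
$$

A nonconstant $T_j(s)$ equals 0 or 1 at only finitely many points, which do not affect integration over $s$. The vectors $f_j$ and $w_j$ together form an orthonormal system, so

$$
\sum_j\left(|f_j^\dagger Xw_j|+|w_j^\dagger Xf_j|\right)\le\|X\|_1 .
$$

The two terms are equal, and hence $d\Theta/ds\le\frac12\|X\|_1$.

For $p=p_{n\pm}$, write $Q_s=N_{n,\pm s}\,pp^\dagger+\tilde Q$. The remainder $\tilde Q$ is a Herglotz matrix, so $\sigma=1/(p^\dagger\tilde Q^{-1}p)$ is a Herglotz function. Inverting the rank-one perturbation gives $p^\dagger Gp=-1/(N_{n,\pm s}+\sigma)$. Integrating (9) over $s$, we obtain

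$$
\Theta\le\sum_ng_n\int_{-1}^1\operatorname{Im}G_{n,s}\,ds,\qquad G_{n,s}=-\frac1{N_{n,s}+\sigma_{n,s}}. \tag{10}
$$

All information about the coatings, including the mixing of channels, is now contained in the scalar Herglotz functions $\sigma_{n,s}$.

### Integration over frequency

Fix $n$ and $s$ and drop these indices. Put $\tilde N=N-N(\omega_0)$, $\tilde\sigma=\sigma+N(\omega_0)$, and

$$
F=\frac{\tilde N\tilde\sigma}{\tilde N+\tilde\sigma}=\tilde N+\tilde N^2G .
$$

Because $-1/F=-1/\tilde N-1/\tilde\sigma$, the function $F$ is Herglotz, and

$$
\operatorname{Im}F\le\frac1{\operatorname{Im}(-1/F)}\le\frac1{\operatorname{Im}(-1/\tilde N)}.
$$

At $\omega_0+i\eta$ the last expression equals $\eta N'(\omega_0)[1+o(1)]$. In the stop band, $\operatorname{Im}F=\tilde N^2\operatorname{Im}G$. Dividing (3) by $\eta$ and letting $\eta\to0$, we find

$$
\int_{\omega_T}^{\omega_L}D^2\operatorname{Im}G\,d\omega\le\pi N'(\omega_0),\qquad D(\omega)=\frac{N(\omega)-N(\omega_0)}{\omega-\omega_0}. \tag{11}
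$$

It remains to compare $D^2$ with $g$. The Herglotz function $-1/N$ is real and analytic in the stop band. The integral representation of its divided difference is

$$
\frac{D(\omega)}{N(\omega)N(\omega_0)}=b_0+\int\frac{d\nu(z)}{(z-\omega)(z-\omega_0)},
$$

with $b_0\ge0$ and a positive measure $\nu$ on the real axis outside the stop band. For $\omega_T<\omega<\omega_0$, the ratio $(z-\omega_0)/(z-\omega)$ is at least 1 if $z\le\omega_T$ and at least $\beta(\omega)$ if $z\ge\omega_L$. Comparison with the same formula at $\omega=\omega_0$ gives

$$
D(\omega)\ge\beta(\omega)N'(\omega_0)\frac{N(\omega)}{N(\omega_0)}.
$$

For both polarizations, $g/|N|=1/(\cosh y-s)$ increases with frequency. Also $N(\omega)/N(\omega_0)\ge1$. Consequently,

$$
\frac{g(\omega)}{g(\omega_0)}\le\frac{N(\omega)}{N(\omega_0)}\le\left[\frac{N(\omega)}{N(\omega_0)}\right]^2\le\frac{D^2(\omega)}{\beta^2(\omega)N'(\omega_0)^2}.
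$$

Together with (11), this yields

$$
\int_{\omega_T}^{\omega_0}\beta^2g\operatorname{Im}G\,d\omega\le\frac{\pi g(\omega_0)}{N'(\omega_0)}.
$$

Substitution into (10) proves (6).

## III. Bandwidth near the lower boundary of the gap

Let $\omega_0=\omega_T+\delta$, and let $\delta\to0$ at fixed $a$ and $A$. Then $\beta\to1$ uniformly, and

$$
\kappa\simeq\omega_T\sqrt{\omega_*/\delta},\qquad\omega_*=\varepsilon_\infty\frac{\omega_L^2-\omega_T^2}{2\omega_T}.
$$

The signs $\simeq$ and $\lesssim$ mean equality and inequality up to a factor $1+o(1)$. In the upper bounds this factor is independent of the coatings, which may be redesigned for each $\delta$.

With $u=\kappa^2$ we have $u'/u\simeq-1/\delta$, and

$$
(\ln Y)'_{\rm TE}=\frac{u'}{2\kappa_q^2}-\frac1\omega,\qquad
(\ln Y)'_{\rm TM}=\frac{u'}{u}-\frac{u'}{2\kappa_q^2}-\frac1\omega .
$$

In both cases $|(\ln Y)'|\ge|u'|/2\kappa_q^2=|y'|/y$. Differentiating Eq. (5) therefore gives, uniformly in $q$,

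$$
\Delta_n=\frac{4e^{-y_n}}{|(\ln Y_n)'|}\left[1+O(y_ne^{-y_n})\right]. \tag{12}
$$

It follows that $\Delta_n\lesssim8\delta(1+q^2/\kappa^2)e^{-y_n}$ for all $q$, and that $\Delta_n\simeq8\delta e^{-y_n}$ for $q\ll\kappa$.

For isotropic stratified coatings at normal incidence, a single channel is involved. It has

$$
\Delta\simeq8\delta e^{-\kappa a},
$$

and we obtain Eq. (1). Let $\mathcal B(T_0)$ be the total length of all frequency intervals in $(\omega_T,\omega_T+\delta)$ on which $T\ge T_0$. Then

$$
\mathcal B(T_0)\lesssim\frac{8\pi\delta e^{-\kappa a}}{\arcsin\sqrt{T_0}},\qquad
\int_{\omega_T}^{\omega_T+\delta}T\,d\omega\lesssim8\pi c_0\,\delta e^{-\kappa a}, \tag{13}
$$

where $c_0=\max_{\theta>0}(\sin^2\theta/\theta)\approx0.7246$. These bounds apply to all the peaks taken together. In particular, their widths at $T=1/2$ add up to at most $32\delta e^{-\kappa a}$, to leading order.

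A three-dimensional coating can also feed channels that are evanescent outside the structure. To sum over them, put $\mathbf q=(\kappa/a)^{1/2}\tilde{\mathbf q}$. Then $y_n-\kappa a\to\tilde q^2/2$, while $y_n-\kappa a\ge\tilde q-1$ for $\kappa a\ge1$. The sum is thus a dominated Riemann sum. Counting both polarizations, we find $\sum_n\Delta_n\simeq(A\kappa/\pi a)\,8\delta e^{-\kappa a}$, so that

$$
\frac1A\int_{\omega_T}^{\omega_T+\delta}\Theta\,d\omega\lesssim\frac{8\kappa\delta}{a}\,e^{-\kappa a}. \tag{14}
$$

Gratings and surface waves can therefore change the prefactor, but not the exponent.

## IV. Structures that reach the limit

We tune the structures to $\omega_r=\omega_0-\delta/(\kappa a)^2$. For $q\ll\kappa$ this shift changes $\Delta_n$ by a factor tending to 1, yet it is much larger than $\Delta_n$. In this section $h$, $h'$ and $g$ without arguments refer to $\omega_r$.

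Introduce the detuning

$$
\xi=(\omega-\omega_r)h'/g\simeq2(\omega-\omega_r)/\Delta .
$$

For bounded $\xi$ we have $\omega<\omega_0$, $g(\omega)/g\to1$ and $h(\omega)=h+g\xi+o(g)$. With the same load $\Sigma$ on both faces, Eq. (7) gives

$$
\sqrt T=\frac{2\operatorname{Im}Z}{|Z^2-1|}=\sin\arg\frac{Z-1}{Z+1},\qquad Z=\frac{\Sigma(\omega)+h(\omega)}{g(\omega)}. \tag{15}
$$

For lossless coatings and a propagating outer channel, this is the actual transmittance.

Suppose that, for bounded $\xi$,

$$
\Sigma(\omega_r)=-h+ig+o(g),\qquad|\Sigma(\omega)-\Sigma(\omega_r)|=o(h')\,|\omega-\omega_r| . \tag{16}
$$

Then $Z\to\xi+i$, and

$$
T\to\frac4{4+\xi^4},\qquad\int_{-\infty}^\infty\arcsin\frac{2}{\sqrt{4+\xi^4}}\,d\xi=\int_{-\infty}^\infty\arctan\frac2{\xi^2}\,d\xi=2\pi. \tag{17}
$$

By Fatou's lemma, the channel contributes at least $[1-o(1)]\pi\Delta$ to the integral of $\Theta$, which saturates the bound. It remains to realize conditions (16).

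### Stratified dielectric coatings

Place on each face a vacuum spacer of width $b$, followed by a Bragg mirror and then by vacuum, whose response is $i$. The mirror has $m$ periods. Each consists of a quarter-wave vacuum layer on the inner side and a quarter-wave layer of index $n_d\in[2,4]$ on the outer side.

At $\omega_r$ one period transforms the response by $U\to U/n_d^2$, so the mirror has $U(\omega_r)=in_d^{-2m}$. The spacer converts this into

$$
\Sigma=\tan(\omega b+\arctan U).
$$

Write $-h+ig=\tan(\varphi+i\psi)$, with $0\le\varphi<\pi$ and $\psi\simeq g/h^2\to0$. Choose $b=\varphi/\omega_r$ and $n_d^{-2m}=\tanh\psi$. This is possible because the intervals $[4^m,16^m]$ cover $[4,\infty)$. The first condition (16) then holds exactly.

At $\omega_r$ the map for one period sends the closed unit disk strictly inside itself. By continuity it does so for all complex $\omega$ in a neighborhood of $\omega_r$ whose size is independent of $m$ and $\delta$. In that neighborhood $|U|\le1$, and Cauchy's estimate gives $|U(\omega)-U(\omega_r)|\le C|\omega-\omega_r|$.

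The addition formula for the tangent now gives

$$
|\Sigma(\omega)-\Sigma(\omega_r)|=O(h^2)\,|\omega-\omega_r|
$$

for bounded $\xi$. Since $h^2$ is of order $\delta^{-1}$ and $h'$ is of order $\delta^{-3/2}$, the second condition (16) holds too.

Thus ordinary dielectric layers attain the constant in Eq. (1). The peak has unit height and full width $8\sqrt2\,\delta e^{-\kappa a}$.

### All lateral channels at once

Here we use the complementary layers of Ref. [6]. Each coating has thickness $a/2$ and

$$
\varepsilon_c=-\varepsilon(\omega_r),\qquad\mu_c(\omega)=1-2\omega_r^2/\omega^2 .
$$

This medium is passive. The outer media have permittivity $\varepsilon_c$ and $\mu=1$.

Let $\kappa_c=(q^2-\omega^2\varepsilon_c\mu_c)^{1/2}$. Put $Y_c=-\kappa_c/\omega\mu_c$ for TE waves and $Y_c=\omega\varepsilon_c/\kappa_c$ for TM waves. The load is

$$
\Sigma=Y_c\frac{1+re^{-\kappa_ca}}{1-re^{-\kappa_ca}},\qquad r=\frac{\Sigma_{\rm out}-Y_c}{\Sigma_{\rm out}+Y_c},
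$$

where $\Sigma_{\rm out}$ is the response of the outer medium.

At $\omega_r$ we have $\kappa_c=\kappa_q$ and $Y_c=Y_n$. For $q^2\le\Lambda\kappa/a$ with fixed $\Lambda$, the outer channels propagate and $\Sigma_{\rm out}/Y_n\to i$, so that $r\to i$. Hence

$$
\Sigma(\omega_r)=Y_n+2iY_ne^{-y_n}[1+o(1)],
$$

which is the first condition (16). The logarithmic derivatives of $Y_c$, $\kappa_c$ and $\Sigma_{\rm out}$ are bounded. Therefore $\Sigma'=O(Y_n)$, whereas $h'\simeq Y_n/2\delta$, and the second condition holds.

These estimates are uniform in the stated range of $q$. Summing over the channels and letting $\Lambda\to\infty$ shows that the constant in Eq. (14) is optimal.

### Flat-topped peaks

The constants in Eq. (13) are optimal among passive loads. For $0<\theta\le\pi/2$ define

$$
Z_\theta(\zeta)=\frac{1+\Psi}{1-\Psi},\qquad\Psi=\left(\frac{\zeta-\pi/\theta}{\zeta+\pi/\theta}\right)^{\theta/\pi}.
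$$

This is a Herglotz function with $Z_\theta=\zeta+O(1/\zeta)$ at infinity, so $Z_\theta-\zeta$ is also Herglotz. The load

$$
\Sigma=|h|\frac{\omega}{\omega_r}+g\,[Z_\theta(\zeta)-\zeta],\qquad\zeta=\frac{h'}{g}\,\frac{\omega^2-\omega_r^2}{2\omega},
$$

is therefore passive, and it gives $Z\to Z_\theta(\xi)$.

By Eq. (15), $T\to\sin^2\theta$ for $|\xi|<\pi/\theta$, an interval of frequency width $\simeq\pi\Delta/\theta$. Taking $\theta$ arbitrarily close to $\arcsin\sqrt{T_0}$ from above saturates the first bound (13) for every $0<T_0<1$. Taking the root of $\tan\theta=2\theta$ saturates the second.

## V. Photonic bands in the stop band

Consider any lossless periodic stack of isotropic layers that contains the slab, at normal incidence. The two half-crystals serve as the loads $\Sigma_L$ and $\Sigma_R$.

In a pass band, let $(e_L,e_R)$ be the fields of the Bloch wave carrying energy to the right. Its complex conjugate carries energy to the left, so

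$$
(\Sigma_R+h)e_R+ge_L=0,\qquad(\Sigma_L^*+h)e_L+ge_R=0 .
$$

Hence $Q_1e=(2ie_L\operatorname{Im}\Sigma_L,0)$. Equation (7) and conservation of flux give

$$
|\tau|^2=\frac{|e_R|^2\operatorname{Im}\Sigma_R}{|e_L|^2\operatorname{Im}\Sigma_L}=1 .
$$

Thus $\Theta=\pi/2$ throughout the pass bands. By (6), their total width in $(\omega_T,\omega_0)$ is at most

$$
2\left(\frac{\omega_L-\omega_T}{\omega_L-\omega_0}\right)^2\Delta(\omega_0)\simeq16\,\delta e^{-\kappa a}, \tag{18}
$$

however complicated the unit cell may be.

For comparison, take the array of Ref. [1], with vacuum spacers of bounded width $b$ and a resonance $\omega_r$ at distance $\delta$ from $\omega_T$. For large $\kappa a$ its dispersion equation is

$$
\cos K(a+b)=\frac{e^{\kappa a}}4\left(\frac\kappa\omega+\frac\omega\kappa\right)\sin\left(\omega b+2\arctan\frac\omega\kappa\right)+O\!\left(\frac\kappa\omega e^{-\kappa a}\right).
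$$

The derivative of the phase is $\simeq\omega/\kappa\delta$, so $\cos K(a+b)\simeq\pm e^{\kappa a}(\omega-\omega_r)/4\delta$. The band has width $8\delta e^{-\kappa a}$, one half of the limit (18). The power law $\delta^2/\omega_*$ quoted in Ref. [1] therefore cannot hold on the stop-band side of $\omega_T$.

For two slabs, Ref. [1] gives

$$
T^{-1}=1+(\kappa/\omega+\omega/\kappa)^2\sinh^2(\kappa a)\cos^2K(a+b).
$$

The same expansion yields the half-width $8\delta^{3/2}\omega_*^{-1/2}e^{-2\kappa a}$. This confirms the exponent found there, with a prefactor $\delta^{3/2}$ in place of $\delta^2$.

## VI. Absorption in the slab

Now replace $\varepsilon(\omega)$ by $\varepsilon(\omega+i\gamma)$, as in Ref. [1]. The functions $N_{n,s}$ remain Herglotz, but $g_n$ is complex and $S$ is no longer unitary. Let $\Xi$ be the sum $\sum_j\sqrt{T_j}$, averaged over the two directions of incidence.

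The formula $dS/ds=2iWGVGW$ still holds. Each term of $WGVGW$ has the form $\pm g_n\,vw^\dagger$, with $v=WGp$ and $w=WG^\dagger p$. The trace norms of the two off-diagonal blocks of $vw^\dagger$ add up to at most $\|v\|\|w\|$. Since $\operatorname{Im}Q_s\ge W^2$, this product is at most $\operatorname{Im}p^\dagger Gp$. Hence (10) holds with $\Theta$ replaced by $\Xi$ and $g_n$ by $|g_n|$.

In the upper half-plane, $\operatorname{Im}G_{n,s}\le1/\operatorname{Im}N_{n,s}$. Applying (3), we obtain for any $\gamma$, any interval $I$ in the stop band and any $\eta>0$,

$$
\int_I\Xi\,d\omega\le\pi\sum_n\sup_{\omega\in I}\left\{|g_n(\omega)|\left[1+\frac{(\omega-\omega_0)^2}{\eta^2}\right]\right\}\int_{-1}^1\frac{\eta\,ds}{\operatorname{Im}N_{n,s}(\omega_0+i\eta)}. \tag{19}
$$

We evaluate this for reciprocal stratified coatings at normal incidence. Let $\ell=\kappa a$ and $Y$ denote the lossless values at $\omega_0$. Take $I=(\omega_T,\omega_0)$ and $\eta=\delta/\sqrt\ell$, and assume $\gamma=o(\eta)$. Then $\operatorname{Im}N_s(\omega_0+i\eta)\simeq Y\eta/2\delta$.

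Writing $\omega=\omega_T+\rho\delta$, we have

$$
y=\ell\,(\rho+i\gamma/\delta)^{-1/2}[1+O(\delta)].
$$

For $\rho\ge1/8$ this gives $\operatorname{Re}y\ge\ell+\ell(1-\rho)/2-o(1)$. The expression in braces in (19) is then

$$
\lesssim2Ye^{-\ell}\rho^{-1/2}\left[1+\ell(1-\rho)^2\right]e^{-\ell(1-\rho)/2}\lesssim2Ye^{-\ell}.
$$

For $\rho<1/8$ we have $\operatorname{Re}y\ge0.7|y|\ge1.9\ell$, and the expression is exponentially smaller. Therefore

$$
\int_{\omega_T}^{\omega_T+\delta}\sqrt T\,d\omega\lesssim8\pi\delta e^{-\kappa a}. \tag{20}
$$

The condition $\gamma\ll\delta/\sqrt{\kappa a}$ permits damping exponentially larger than $\Delta$. Such damping cannot be used to increase the integrated transmission amplitude beyond the lossless limit. It lowers the attainable peak height, which is restricted separately by the potential transmittance [4].

## VII. Conclusion

The narrowing of tunneling resonances near $\omega_T$ is a property of the polariton barrier itself. Each channel of the slab can contribute at most $\pi\Delta_n$ to the weighted integral of $\arcsin\sqrt T$. Passive surroundings can only redistribute this amount among peaks and bands. Near $\omega_T$, the total width of perfect transmission in one channel is at most $16\delta e^{-\kappa a}$ to leading order.

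As an estimate, take MgO with $\omega_T=7.5\times10^{13}\,\mathrm{s^{-1}}$, $\omega_L=14\times10^{13}\,\mathrm{s^{-1}}$ [1] and $\varepsilon_\infty\approx3$, and neglect damping. For $a=3\,\mu$m and $\delta$ equal to one tenth of the gap, $\kappa a\approx5$, and Eq. (12) gives $\Delta\approx3\times10^{11}\,\mathrm{s^{-1}}$. No stratified coating can make this slab fully transparent over more than about 12% of that frequency window.

Inequality (6) is exact, but its sharpness has been established only in the limit $\delta\to0$. The structure that attains the three-dimensional bound uses magnetic coatings and outer media of high index. We have not shown that this bound can be reached with vacuum outside. The flat-topped peaks are specified through passive loads, and we have not converted those loads into dielectric stacks.
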